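\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\boldsymbol X}
\newcommand{\one}{\mathbf1}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ev}{ev}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\title{The predecessor sets that force automaticity\\
of recurrences over finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the predecessor sets $P\subset\Z^n$ for which every
recurrence on $\N^n$, given by an ordered product of endomorphisms of a
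finite $p$-group and by $p$-automatic data, has a $p$-automatic solution.
The only obstruction is a crossing: two sums of vectors of $P$ with sign
patterns $(+,-)$ and $(-,+)$ in the same two coordinates. The criterion
does not depend on $p$, and any number of coordinates may take both signs.
This answers a question of Dumitru and Prunescu, who proved automaticity
when at most one coordinate does. If the two sums can be chosen linearly
independent in those coordinates, automaticity of an individual solution
is undecidable, even for one fixed linear rule. In dimension at most
three, it is decidable for every other predecessor set.
\end{abstract}

\section{Introduction and statements}\label{sec:introduction}

Consider an array on $\N^n$ that is prescribed near the coordinate
hyperplanes and is computed elsewhere from its values at finitely many
fixed offsets. The array is $p$-automatic if a finite automaton returns
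each entry from the base-$p$ digits of its coordinates, read in parallel.
We study which sets of offsets force this property when the rule is built
from endomorphisms of a finite $p$-group.

Prunescu \cite{Prunescu} treats $\F_p$-affine rules over finite fields
with nonnegative offsets, and asks about negative entries. Dumitru and
Prunescu \cite[Theorem~1.6]{DP} prove automaticity over all finite
$p$-groups for lexicographically positive offsets, provided that at most
one coordinate takes both signs. They also give counterexamples with two
such coordinates \cite[Section~8]{DP}. Both results have scalar precursors
in characteristic zero, due to Bousquet-M\'elou and Petkov\v sek
\cite{BMP}. The first question in \cite[Section~13]{DP} asks which of the
remaining sets guarantee automaticity for all rules and data.

Theorem~\ref{thm:main} answers that question in every dimension. It also
replaces lexicographic positivity by the weight condition that makes the
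recurrence well-founded. One may then ask for a criterion that applies to
each individual recurrence. Theorem~\ref{thm:undecidable} shows that no
computable criterion exists. Theorem~\ref{thm:three} determines the
predecessor sets that admit one in dimension at most three.

For sets without a crossing, we cut the orthant into regions that every
path visits in a fixed order. In each region only one wall matters.
Related inequalities are used in \cite{BBKM} to discard redundant walls
for walks from the origin. The case of one wall is essentially
\cite[Theorem~1.2]{DP}, and its analogue in characteristic zero is in
\cite{BK}. The passage from linear rules to groups follows
\cite[Section~6]{DP}, which uses a decomposition of Pivato \cite{Pivato}.

At a crossing, we give opposite signs to two orderings of the same steps.
They cancel unless a wall blocks one of them, so a linear rule can test
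whether a coordinate is zero. A path can then travel between two walls
and multiply its distance from the corner, as in the examples of
\cite{BMP,DP}. Minsky's encoding of counters by prime exponents
\cite{Minsky} turns these multiplications into a computation. Garrabrant
and Pak \cite{GP} simulate machines by counting modulo $2$ in a different
setting. Prunescu \cite{Prunescu08} proves an undecidability result for
recurrences whose rule is an arbitrary operation on a finite set.

Fix a prime $p$, and let $\N=\{0,1,\ldots\}$. A finite nonempty set
$P\subset\Z^n$ is \emph{admissible} if some linear form $h$ with positive
integer coefficients satisfies $h(v)>0$ for all $v\in P$.
Lexicographically positive sets are admissible
\cite[proof of Lemma~2.4]{DP}. Put
\[
 d_i=\max\bigl(0,\max_{v\in P}v_i\bigr),\qquad
 I=d+\N^n,\qquad C=\N^n\setminus I.
\]
A \emph{face} of $C$ is a slice $\{x_i=j\}$ with $0\le j<d_i$.
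Given a finite $p$-group $G$ and endomorphisms $\alpha_v$, $v\in P$,
the recurrence is
\begin{equation}\label{eq:recurrence}
 a(x)=c(x)\quad(x\in C),\qquad
 a(x)=\Bigl(\prod_{v\in P}\alpha_v(a(x-v))\Bigr)b(x)\quad(x\in I),
\end{equation}
with the product taken in a fixed order. Induction on $h(x)$ gives a
unique solution. The data are \emph{automatic} if $b:\N^n\to G$ and the
extension of $c$ by the identity are $p$-automatic. For $c$, this is
equivalent to automaticity on each face \cite[Lemma~2.3]{DP}.

\begin{definition}
Let $\N P$ be the set of finite sums of elements of $P$.
A \emph{crossing} in coordinates $i,j$ is a pair $\xi,\eta\in\N P$ with
\[
 \xi_i>0>\xi_j,\qquad \eta_i<0<\eta_j.
\]
It is \emph{transverse} if $\xi_i\eta_j\ne\xi_j\eta_i$, and
\emph{parallel} otherwise. A coordinate is \emph{mixed} if it takes both
signs on $P$.
\end{definition}

\begin{theorem}[Classification of predecessor sets]\label{thm:main}
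For an admissible set $P\subset\Z^n$ and a prime $p$, the following are
equivalent.
\begin{enumerate}
\item[(a)] For every finite $p$-group, all endomorphisms $\alpha_v$ and
all automatic data, the solution of \eqref{eq:recurrence} is $p$-automatic.
\item[(b)] This holds whenever $G=\F_p^s$ for some $s$, $b=0$, and $c$ is
automatic and supported on one face.
\item[(c)] $P$ has no crossing.
\item[(d)] The mixed coordinates can be listed as $i_1,\ldots,i_k$,
$k\ge0$, so that for some positive integers $\lambda_1,\ldots,\lambda_k$,
\[
 \lambda_1v_{i_1}\ge\lambda_2v_{i_2}\ge\cdots\ge\lambda_kv_{i_k}
 \qquad\text{for all }v\in P.
\]
\end{enumerate}
\end{theorem}

Theorem~1.6 of \cite{DP} is the case $k\le1$ of (d)$\Rightarrow$(a).
The set
\[
 \{(1,n-1,n-2,\ldots,1),\ (1,-1,-2,\ldots,-(n-1))\}
\]
satisfies (d) with $k=n-1$. The rules in (b) are $\F_p$-linear rules over
the fields $\F_{p^s}$, so the classification also holds in the setting of
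\cite{Prunescu}.

\begin{theorem}[Transverse crossings]\label{thm:undecidable}
Let $P$ be admissible with a transverse crossing. There are a fixed group
$\F_p^s$ and a fixed linear rule, with $b=0$, for which the following
problem is undecidable: given an automaton for boundary data supported on
one face, is the solution $p$-automatic? Moreover, no computable function
of that automaton bounds the number of states needed for those solutions
that are automatic.
\end{theorem}

This applies to all the sets $P_{b,c}$ of \cite[Section~8]{DP}, including
those for which the rule studied there has an automatic solution.

\begin{theorem}[Dimension at most three]\label{thm:three}
Let $P\subset\Z^n$ be admissible, with $n\le3$. There is an algorithm that
decides, from $G$, the $\alpha_v$ and automata for the data, whether the
solution of \eqref{eq:recurrence} is $p$-automatic if and only if $P$ has
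no transverse crossing.
\end{theorem}

Table~\ref{tab:three} illustrates the three possibilities. For $n\ge4$,
we do not settle the decision problem for sets that have crossings, all of
them parallel. Theorems~\ref{thm:main} and~\ref{thm:undecidable} have no
restriction on the dimension.

\begin{table}[!htbp]
\centering
\begin{tabular}{lll}
\toprule
$P$ & Crossings & Automaticity of the solution\\
\midrule
$\{(1,2,1),(1,-1,-2)\}$ & none & always holds\\
$\{(1,1,-1),(1,-1,1)\}$ & only parallel & can fail, and is decidable\\
$\{(1,2,-1),(1,-1,2)\}$ & transverse & undecidable\\
\bottomrule
\end{tabular}
\caption{The three cases in dimension three, for every prime $p$.
Each set has two mixed coordinates.}\label{tab:three}
\end{table}

\section{Elementary constructions}\label{sec:elementary}

From now on, automatic means $p$-automatic. A set is automatic if its
indicator is. Arrays on $\N^n$ with values in a vector space are extended
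by zero to $\Z^n$. We use three standard results.

First, an array $u$ is automatic if and only if its \emph{kernel}, the set
of arrays $x\mapsto u(p^ex+r)$ with $e\ge0$ and $0\le r_i<p^e$, is finite
\cite[Section~14.2]{AS}. Second, a series in $\F_p[[\X]]$ has automatic
coefficients if and only if it is algebraic over $\F_p(\X)$. This is the
Christol--Salon theorem \cite{CKMR,Salon}. Third, a set defined by a
first-order formula from addition and automatic sets is automatic. Its
automaton is computable, and sentences of this kind are decidable
\cite{BHMV}. This covers pointwise operations, integer affine
substitutions, restrictions to rational polyhedra, and projections.

In particular, one can decide whether a given automaton satisfies
\eqref{eq:recurrence}. A solution known to be automatic can therefore be
found by enumerating automata. Compare \cite[Section~9]{DP}.

\subsection{Reduction to linear rules}

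For matrices $A_v\in M_s(\F_p)$ and a \emph{source} $g:\N^n\to\F_p^s$,
consider
\begin{equation}\label{eq:linear}
 f(x)=g(x)+\sum_{v\in P}A_vf(x-v)\quad(x\in\N^n),\qquad
 f(x)=0\quad(x\notin\N^n).
\end{equation}
The next lemma is the argument of \cite[Sections~5 and~6]{DP}. We repeat
it because it places no sign condition on $P$.

\begin{lemma}\label{lem:reduction}
Let $a$ solve \eqref{eq:recurrence} with automatic data, where $G\ne1$.
There is a normal subgroup $Z\ne1$ such that $\bar a=aZ$ solves a
recurrence \eqref{eq:recurrence} over $G/Z$ with automatic data.
If $\bar a$ is automatic, one can compute matrices $A_v$ and an automatic
source such that $a$ is automatic if and only if the solution of
\eqref{eq:linear} is.
\end{lemma}
\begin{proof}
Let $Z$ consist of the elements of order dividing $p$ in the last
nontrivial term of the lower central series. It is central, isomorphic to
some $\F_p^s$, and mapped into itself by every endomorphism. Hence the
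rule descends to $G/Z$.

Choose a section $\sigma:G/Z\to G$ and write $a=\sigma(\bar a)z$.
For $x\in I$, the element
\[
 \beta(x)=\sigma(\bar a(x))^{-1}
 \Bigl(\prod_{v\in P}\alpha_v\bigl(\sigma(\bar a(x-v))\bigr)\Bigr)b(x)
\]
lies in $Z$. Put $A_v=\alpha_v|_Z$. In additive notation, centrality gives
$z(x)=\beta(x)+\sum_vA_vz(x-v)$ on $I$. Let $z_0$ equal
$\sigma(\bar a)^{-1}c$ on $C$ and zero elsewhere. Then $f(x)=z(d+x)$,
$x\in\N^n$, solves \eqref{eq:linear} with
\begin{equation}\label{eq:source}
 g(x)=\beta(d+x)+\sum_{v\in P}A_vz_0(d+x-v).
\end{equation}
If $\bar a$ is automatic, so is $g$, and each of $a$ and $f$ is definable
from the other and automatic arrays.
\end{proof}

\subsection{Sums over paths}

For a word $W=v^1\cdots v^k$ over $P$, put $[W]=v^1+\cdots+v^k$ and
$A_W=A_{v^k}\cdots A_{v^1}$. The \emph{path} of $W$ from $y$ consists of
the points $y+[W']$, where $W'$ runs over all prefixes of $W$.
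For $\Omega\subset\Z^n$, define
\[
 (S_\Omega g)(x)=\sum A_Wg(y),
\]
summed over all $y\in\N^n$ and all words $W$ whose path from $y$ lies in
$\Omega$ and ends at $x$. These words have length at most $h(x)$, so the
sum is finite. Removing the last letter shows that $S_\Omega g$ satisfies
the first equation of \eqref{eq:linear} on $\Omega$. By induction on $h$,
it is the only such array that vanishes outside $\Omega\cap\{h\ge0\}$.
Thus the solution of \eqref{eq:linear} is $S_{\N^n}g$.

\section{Predecessor sets without a crossing}\label{sec:positive}

\subsection{Ordering the mixed coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (c)$\Rightarrow$(d)]
For mixed coordinates $i,j$, write $i\succeq j$ if there is a rational
$\lambda>0$ with $v_i\ge\lambda v_j$ for all $v\in P$. This relation is
reflexive and transitive. We show that it is total.

Let $i\ne j$. Since there is no crossing, we may exchange $i$ and $j$ so
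that no $\eta\in\N P$ has $\eta_i<0<\eta_j$. Ville's theorem of the
alternative says that a rational matrix $B$ has either a rational vector
$y\ge0$ with all entries of $By$ positive, or a nonzero rational vector
$z\ge0$ with $z^{\mathsf T}B\le0$. Apply it to the matrix with rows
$(-v_i)_{v\in P}$ and $(v_j)_{v\in P}$. We obtain $\mu,\mu'\ge0$, not both
zero, with $\mu v_i\ge\mu'v_j$ on $P$. Both coordinates are mixed, so
neither number vanishes. Hence $i\succeq j$.

List the mixed coordinates as $i_1\succeq\cdots\succeq i_k$. Multiplying
the successive constants and clearing denominators gives (d).
\end{proof}

\subsection{A single wall}

Put $H_i=\{x\in\Z^n:x_i\ge0\}$. The following lemma can be deduced from
\cite[Theorem~1.2]{DP}. We give a direct proof by the classical
Wiener--Hopf factorization of a path at its minimum, for which see
\cite{Gessel}.

\begin{lemma}\label{lem:wall}
If $P$ is admissible and $g$ is automatic, then the restriction of
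$S_{H_i}g$ to $\N^n$ is automatic.
\end{lemma}
\begin{proof}
For a large integer $m$, the injective linear map
$Lx=x+m\,h(x)(1,\ldots,1)$ sends both $\N^n$ and $P$ into $\N^n$.
To an array $\varphi$ supported on $\N^n+\N P$, attach the power series
$\widehat\varphi=\sum_x\varphi(x)\X^{Lx}$. The series $\widehat g$ has
automatic coefficients.

Let $\mathcal L_-$ be the set of words all of whose nonempty suffixes $W'$
have $[W']_i<0$. Let $\mathcal L_+$ be the set of words all of whose
prefixes have $[W']_i\ge0$. Cutting at the first minimum of coordinate $i$
writes every word uniquely as $W_-W_+$ with $W_\pm\in\mathcal L_\pm$.
Its path from $y$ lies in $H_i$ if and only if $y+[W_-]\in H_i$. Therefore
\[
 \widehat{S_{H_i}g}=B_+\,\Pi(B_-\widehat g),\qquad
 B_\pm=\sum_{W\in\mathcal L_\pm}A_W\X^{L[W]},
\]
where $\Pi$ retains the monomials with exponent in $L(H_i)$.

Deterministic pushdown automata accept $\mathcal L_+$ and the reversal of
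$\mathcal L_-$. For each $A\in M_s(\F_p)$, the language $\{W:A_W=A\}$ is
regular. Its intersections with $\mathcal L_\pm$ are thus unambiguous
context-free languages. By the Chomsky--Sch\"utzenberger theorem
\cite{CS}, the generating series of such a language, with a nonconstant
monomial as the weight of each letter, is algebraic over $\mathbb Q(\X)$.
Reducing a primitive integer annihilating polynomial modulo $p$ shows that
it is also algebraic modulo $p$. Hence the entries of $B_\pm$ are
algebraic. By the Christol--Salon theorem, multiplication by $B_\pm$
preserves automaticity. So do $\Pi$ and the substitution $x\mapsto Lx$.
\end{proof}

\subsection{Passing from one wall to the next}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (d)$\Rightarrow$(a)]
By Lemma~\ref{lem:reduction} and induction on $|G|$, it suffices to treat
\eqref{eq:linear} with an automatic source. A coordinate that is not mixed
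is monotone along every path. If $k=0$, a path with both endpoints in
$\N^n$ therefore lies in $\N^n$. Then $f=S_{H_1}g$ on $\N^n$, and
Lemma~\ref{lem:wall} applies. Assume $k\ge1$.

\textit{The regions.}
For $x\in\Z^n$, let $\rho(x)$ be the least $r$ that minimizes
$\lambda_rx_{i_r}$. If $r'<r=\rho(x)$, then
$\lambda_{r'}x_{i_{r'}}>\lambda_rx_{i_r}$. By (d), this strict inequality
survives the addition of any $v\in P$. Hence
\begin{equation}\label{eq:monotone}
 \rho(x+v)\ge\rho(x)\qquad(x\in\Z^n,\ v\in P).
\end{equation}
The sets $\Omega_r=\{x\in\N^n:\rho(x)=r\}$ are automatic and partition
$\N^n$.

We claim that a path in $H_{i_r}$ with both endpoints in $\Omega_r$ lies
in $\Omega_r$. By \eqref{eq:monotone}, each of its points $x$ has
$\rho(x)=r$. Thus $\lambda_{r'}x_{i_{r'}}\ge\lambda_rx_{i_r}\ge0$ for all
$r'$, so every mixed coordinate of $x$ is nonnegative. Every other
coordinate lies between its values at the endpoints. This proves the claim.

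\textit{Induction over the regions.}
Put $f_r=\one_{\Omega_r}f$ and
\[
 g_r(x)=\one_{\Omega_r}(x)
 \Bigl(g(x)+\sum_{r'<r}\sum_{v\in P}A_vf_{r'}(x-v)\Bigr).
\]
By \eqref{eq:monotone}, no predecessor of a point of $\Omega_r$ lies in a
later region. So $f_r$ satisfies the recurrence on $\Omega_r$ with source
$g_r$. That source is supported on $\Omega_r$, and the claim gives
\[
 f_r=S_{\Omega_r}g_r=\one_{\Omega_r}\,S_{H_{i_r}}g_r.
\]
If $f_1,\ldots,f_{r-1}$ are automatic, then so is $g_r$, and
Lemma~\ref{lem:wall} shows that $f_r$ is automatic. Hence
$f=f_1+\cdots+f_k$ is automatic.
\end{proof}

\section{Detecting a wall by cancellation}\label{sec:simulation}

Suppose now that $P$ has a crossing. Admissibility does not depend on the
order of the coordinates, so we may assume
\[
 \xi_1>0>\xi_2,\qquad \eta_1<0<\eta_2.
\]
Fix words $U,V$ over $P$ with $[U]=\xi$ and $[V]=\eta$.

\begin{definition}
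A \emph{move} is a vector $u=k\xi+l\eta$ with integers $k,l\ge1$.
A \emph{program} is a finite directed multigraph with an initial vertex
$q_0$ and a move on each edge. An edge may also carry one \emph{test}.
The test $y_1=0$ is permitted if its move has $u_2<0$, and the test $y_2=0$
is permitted if $u_1<0$. An edge from $q$ to $q'$ with move $u$ leads from
$(q,y)$ to $(q',y+u)$ if $y$ and $y+u$ lie in $\N^n$ and $y$ passes its
test, if there is one. A \emph{run} is a finite, possibly empty, sequence
of such steps.
\end{definition}

A \emph{start set} is an automatic subset $Y$ of
$\{y\in\N^n:y_1\ge1,\ y_2=0\}$. Let $\nu_q(y)\in\F_p$ be the number of
runs from $\{q_0\}\times Y$ to $(q,y)$, reduced modulo $p$. The number is
finite because every move increases $h$.

\begin{proposition}[Simulation of programs]\label{prop:simulation}
For every program with at least one edge, there is a linear rule on some
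$\F_p^s$, with predecessor set $P$ and $b=0$, that has the following
property. From a start set one can compute automatic boundary data,
supported on one face, whose solution is automatic if and only if all the
arrays $\nu_q$ are automatic.
\end{proposition}
\begin{proof}
\textit{Words for the moves.}
To each move $u=k\xi+l\eta$ of the program attach the block $B_u=U^kV^l$.
Choose an integer $R$ that bounds, for each block, the sum of the maximum
norms of its letters. Put
\[
 r=R+1,\qquad M=rR+1,\qquad o=(R,R,rR,\ldots,rR).
\]
A position $y\in\N^n$ will be represented by $x=o+My$. Call a word
\emph{legal} if its path from $x$ lies in $\N^n$.

The word $W_u=B_u^M$ has sum $Mu$, and
\begin{equation}\label{eq:legal}
 W_u\text{ is legal}\iff y+u\in\N^n.
\end{equation}
Indeed, if $y+u\notin\N^n$, the endpoint $o+M(y+u)$ has a negative
coordinate because every $o_i<M$. If $y+u\in\N^n$, the position after $j$
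blocks is $o+(M-j)y+j(y+u)\ge o$, and within a block no coordinate drops
by more than $R$.

For an edge with the test $y_1=0$, rearrange the first $r$ blocks to obtain
\[
 W'_u=V^{rl}U^{rk}B_u^{M-r}.
\]
This word also has sum $Mu$, and
\begin{equation}\label{eq:blocked}
 W'_u\text{ is legal}\iff y+u\in\N^n\text{ and }y_1\ge1.
\end{equation}
The condition $y+u\in\N^n$ is necessary as before. If $y_1=0$, the first
coordinate after $V^{rl}$ is at most $R-r<0$. Suppose instead that both
conditions hold. Then $y_2\ge1$, because $u_2<0$. So every coordinate of
$x$ is at least $rR$, and the rearranged part stays in $\N^n$. The rest of
the path is part of the path of $W_u$.

For the test $y_2=0$, use $W'_u=U^{rk}V^{rl}B_u^{M-r}$. It satisfies
\eqref{eq:blocked} with $y_2$ in place of $y_1$.

\textit{The rule.}
Replace each edge of the program by a chain of edges spelling $W_u$, with
new inner vertices. For a tested edge, add a second chain with the same
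endpoints, spelling $W'_u$. Its last edge has weight $-1$. All other edges
have weight $1$.

Choose a letter $v^*$ of $V$ with $v^*_2>0$. Let $t$ be the least integer
with $tv^*_2>R$, so that $1\le t\le r$. Add a chain spelling $(v^*)^t$
from a new vertex $\iota$ to $q_0$. Let $s$ be the total number of
vertices. The $(q',q)$ entry of $A_v$ is the total weight of the edges
from $q$ to $q'$ labelled $v$.

\textit{The boundary data.}
For $y\in Y$, all coordinates of $o+My$ other than the second are at least
$rR$. Hence $o+My-jv^*\in\N^n$ for $0\le j<t$. For $j=t$, only the second
coordinate is negative, and it equals $R-tv^*_2\ge-d_2$. The points
\[
 d+o+My-tv^*\qquad(y\in Y)
\]
therefore lie on one face of $C$. Let $c$ be the unit vector of $\iota$ at
these points and zero elsewhere.

Put $f(x)=a(d+x)$ for $x\in\N^n$. As in \eqref{eq:source}, $f$ solves
\eqref{eq:linear}, with a source that performs the first step of the entry
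chain. By the path formula, the component $f_q(x)$ is the signed number of
walks in the graph from $\iota$ to $q$ whose path starts at some
$o+My-tv^*$ with $y\in Y$, afterwards stays in $\N^n$, and ends at $x$.

If $q$ is a vertex of the program, such a walk consists of the entry chain
followed by complete chains. By \eqref{eq:legal} and \eqref{eq:blocked},
the chains that replace one edge contribute $1$ in total when that edge
can be used, and $0$ otherwise. Consequently
\[
 f_q(o+My)=\nu_q(y)\qquad(y\in\N^n),
\]
and $f_q$ vanishes outside $o+M\N^n$. So the $\nu_q$ are automatic if $a$
is. Conversely, $f_\iota=0$, and each inner vertex has a single incoming
edge. On $\N^n$, its component is a translate of the preceding component
plus a component of the automatic source. If all $\nu_q$ are automatic,
then so are all components of $f$, and so is $a$.
\end{proof}

\section{Obstructions at a crossing}\label{sec:obstruction}

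We keep the notation of Section~\ref{sec:simulation}, and write
$\bar x=(x_1,x_2)$.

\subsection{Parallel crossings}\label{sec:parallel}

\begin{proposition}\label{prop:parallel}
If $P$ has a parallel crossing, condition (b) of Theorem~\ref{thm:main}
fails.
\end{proposition}
\begin{proof}
After replacing $\xi,\eta$ by positive multiples, assume
$\bar\eta=-\bar\xi$. The moves $u=2\xi+\eta$ and $u'=\xi+2\eta$ satisfy
$\bar u=\bar\xi$ and $\bar u'=-\bar\xi$. Their sum $\kappa$ has
$\bar\kappa=0$ and $h(\kappa)>0$. Hence $n\ge3$, and we may assume
$\kappa_3>0$.

Take two vertices $q_0,q_1$, with a loop $u$ at $q_0$ and a loop $u'$ at
$q_1$. Add an edge $q_0\to q_1$ with move $u'$ and test $y_2=0$, and an
edge $q_1\to q_0$ with move $u$ and test $y_1=0$. Let $Y$ consist of all
$y\in\N^n$ such that
\[
 (y_1,y_2,y_3)=(\xi_1N,\ 0,\ |u'_3|N)\quad\text{for some }N\ge1.
\]
A run from such a point must make $N$ moves $u'$, then $N$ moves $u$, and
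so on. It is at $q_0$ with $y_2=0$ exactly when it has completed a number
$j\ge0$ of round trips, and its displacement is then $jN\kappa$. The third
coordinate stays nonnegative throughout. Every pair $(N,j)$ occurs, since
any further coordinates can start as large as we wish. The endpoint
determines $N$, then $j$, and then the whole run. Thus $\nu_{q_0}=1$ at
each such endpoint.

Suppose that $\nu_{q_0}$ is automatic. Restrict its support to $y_2=0$ and
project to coordinates $1$ and $3$. The resulting set
\[
 \{(\xi_1N,\ |u'_3|N+\kappa_3jN):N\ge1,\ j\ge0\}
\]
is automatic. Hence so is the indicator $\chi(N,t)$ of the relation
``$N\ge1$ and $N\mid t$''. But for $N$ prime to $p$ and $p^e>N$, the
kernel array $(x,t)\mapsto\chi(p^ex+N,p^et)$ restricts at $x=0$ to the
indicator of the multiples of $N$. The kernel of $\chi$ is therefore
infinite, a contradiction. Proposition~\ref{prop:simulation} completes
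the proof.
\end{proof}

\subsection{Transverse crossings}

The nonautomatic solutions in this case are detected by prime divisors.
The proof of the next lemma is an instance of P\'olya's classical argument
for linear recurrence sequences.

\begin{lemma}\label{lem:primes}
Let $E$ be an infinite automatic set of positive integers prime to $p$.
Then infinitely many primes divide elements of $E$.
\end{lemma}
\begin{proof}
The pumping lemma gives elements $N_0<N_1<\cdots$ of $E$ with base-$p$
expansions $uv^\ell w$, $\ell\ge0$. They satisfy
$N_{\ell+1}=p^{|v|}N_\ell+B$ for a fixed integer $B$. Suppose that only
finitely many primes occur, and let $Q$ be their product. The map
$N\mapsto p^{|v|}N+B$ permutes the residues modulo $QN_0$, so
$N_\ell\equiv N_0\pmod{QN_0}$ for some $\ell>0$. Then $N_\ell/N_0$ is an
integer greater than $1$ and prime to $Q$, which is impossible.
\end{proof}

A \emph{counter machine} has finitely many states, counters
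$c_1,\ldots,c_m\in\N$, and finitely many transitions
$\tau=(q,q',i,\varepsilon)$ with $\varepsilon\in\{1,-1,0\}$. Such a
transition changes the state from $q$ to $q'$ and adds $\varepsilon$ to
$c_i$. In state $q$ it is always enabled if $\varepsilon=1$. It requires
$c_i>0$ if $\varepsilon=-1$, and $c_i=0$ if $\varepsilon=0$. The machine
is deterministic if at most one transition is ever enabled, and it halts
when none is. By \cite{Minsky}, there is a deterministic machine with
initial state $q_0$ for which halting from the counters $(e,0,\ldots,0)$
is an undecidable property of $e$. Fix such a machine.

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
\textit{Choice of the moves.}
Put $D=|\xi_1\eta_2-\xi_2\eta_1|>0$. By Cramer's rule, if $z\in\Z^2$ lies
in the open cone spanned by $\bar\xi$ and $\bar\eta$, then $Dz=\bar u$ for
a move $u$. This cone contains $(\rho,-1)$ for all $\rho$ in an open
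interval $J\subset(0,\infty)$. It also contains $(-1,\rho)$ for all $\rho$
in an open interval $J'\subset(0,\infty)$.

Choose distinct primes $\theta,\pi_1,\ldots,\pi_m$ different from $p$.
The set
\[
 \Theta=\{\theta^jp^{-l}:j\ge1,\ l\ge0\}
\]
is dense in $(0,\infty)$, because $\log\theta/\log p$ is irrational.
Choose a reduced fraction $\gamma/\delta\in J\cap\Theta$. For each
transition $\tau=(q,q',i,\varepsilon)$, choose a reduced fraction
$\gamma_\tau/\delta_\tau\in J'\cap\pi_i^{\varepsilon}\Theta$. Let $u$ and
$u^\tau$ be moves with
\[
 \bar u=D(\gamma,-\delta),\qquad
 \bar u^\tau=D(-\delta_\tau,\gamma_\tau).
\]

\textit{The program.}
Each state of the machine is a vertex and carries a loop $u$. For each
$\tau=(q,q',i,\varepsilon)$, add vertices $(\tau,j)$, $j\in\Z/\pi_i\Z$,
and the edges
\[
 q\xrightarrow[\ y_2=0\ ]{u^\tau}(\tau,1),\qquad
 (\tau,j)\xrightarrow{\ u^\tau\ }(\tau,j+1),\qquad
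 (\tau,j)\xrightarrow[\ y_1=0\ ]{u}q'.
\]
Omit the last edge when $\varepsilon=0$ and $j=0$. For the input $e$, use
the start set
\[
 Y_e=\{y\in\N^n:y_2=0,\ y_1=D\pi_1^ep^k\text{ for some }k\ge0\}.
\]
An automaton for $Y_e$ is computable from $e$. We show that all the
$\nu_q$ are automatic if and only if the machine halts on $e$.

\textit{The runs.}
Call $(q,y)$ a \emph{checkpoint} if $q$ is a state of the machine and
$y_2=0$. Suppose that a run is at a checkpoint with
\[
 y_1=DN,\qquad N=p^k\theta^t\prod_i\pi_i^{c_i}.
\]
To reach the next checkpoint, it must choose a transition $\tau$ from $q$,
make exactly $N/\delta_\tau$ moves $u^\tau$, and then make exactly
$N\gamma_\tau/(\delta_\tau\delta)$ moves $u$. Both numbers must be
integers. If $\varepsilon=0$, the first must also be prime to $\pi_i$.
These conditions hold if and only if $\tau$ is enabled for the counters
$c_1,\ldots,c_m$ and $k$ is at least the exponent of $p$ in
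$\delta_\tau\delta$. The only further requirement is that
$y_3,\ldots,y_n$ stay nonnegative. At the next checkpoint, $N$ has become
\[
 N\cdot\frac{\gamma_\tau}{\delta_\tau}\cdot\frac\gamma\delta.
\]
Thus the checkpoints of every run follow the computation on input $e$,
and the exponent of $\theta$ increases strictly at each step.

\textit{The machine halts.}
If it halts after $T$ steps, every run has at most $T+1$ checkpoints and
uses at most $2T+2$ tested edges. Let $\nu_q^{(j)}$ count the runs with
exactly $j$ tested edges. The untested edges form disjoint cycles that
cover the vertices, and each cycle carries a single move. For the vertices
$q$ of one cycle, the vector $(\nu_q^{(j)})_q$ therefore solves an
equation \eqref{eq:linear} whose only predecessor vector is that move.
For $j=0$, the components of the source are $\one_{Y_e}$ or zero. For
$j>0$, they are finite sums of arrays $\nu_{q'}^{(j-1)}$, each restricted
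to $y_1=0$ or $y_2=0$ and then translated. A single vector has no mixed
coordinate. By Section~\ref{sec:positive} and induction on $j$, all the
$\nu_q^{(j)}$ are automatic. So are their finite sums $\nu_q$.

\textit{The machine does not halt.}
After $j$ machine steps, a run that starts with exponent $k$ has
$N=p^{k-k_j}N_j$. Here $k_j$ and $N_j$ do not depend on the starting
point, and the prime factors of $N_j$ are among
$\theta,\pi_1,\ldots,\pi_m$. The $N_j$ are distinct, since their exponents
of $\theta$ increase. A checkpoint reached by a run therefore determines
$j$, then $k$, and then all the moves and the starting point. So
$\nu_q(y)=1$ at every checkpoint that is reached. Every $j$ occurs: first
take $k$ large, and then take $y_3,\ldots,y_n$ large.

If all $\nu_q$ were automatic, the set of values $N$ at these checkpoints
would be automatic. Deleting trailing zeros preserves regular languages,
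so $\{N_j:j\ge0\}$ would be automatic. This contradicts
Lemma~\ref{lem:primes}.

The program does not depend on $e$. Proposition~\ref{prop:simulation}
thus gives a fixed rule for which automaticity is undecidable. A computable
bound on the number of states would decide it, since we could test all
automata up to that size.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Section~\ref{sec:positive} gives (c)$\Rightarrow$(d)$\Rightarrow$(a), and
(b) is a special case of (a). A parallel crossing contradicts (b) by
Proposition~\ref{prop:parallel}. A transverse crossing contradicts it by
the preceding proof, applied to an input on which the machine does not
halt. Hence (b)$\Rightarrow$(c).
\end{proof}

\section{Deciding automaticity in dimension three}\label{sec:three}

By Theorems~\ref{thm:main} and~\ref{thm:undecidable}, the remaining case
of Theorem~\ref{thm:three} is a set with a crossing but no transverse
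crossing. We assume this, and $n\le3$, throughout the section. The
recurrence will split into independent strips. We compute in advance the
poles that an automatic solution can have on these strips, which leaves a
single candidate to test.

\subsection{Strips and families of series}

\begin{lemma}\label{lem:shape}
We have $n=3$. After renumbering the coordinates, there are coprime
positive integers $\lambda,\mu$ such that $\lambda v_1+\mu v_2=0$ and
$v_3\ge0$ for all $v\in P$.
\end{lemma}
\begin{proof}
Section~\ref{sec:parallel} gives $n=3$ and a vector
$\kappa=(0,0,\kappa_3)\in\N P$ with $\kappa_3>0$. If some $\bar v$ were
not proportional to $\bar\xi$, the pair $k\xi+v,\eta$ would be a
transverse crossing for large $k$. This gives $\lambda$ and $\mu$.
Suppose that $v_3<0$. Then $\bar v\ne0$, since $h(v)>0$, and by symmetry
we may assume $v_1>0$. For large $k$, the pair $v,\eta+k\kappa$ is then a
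transverse crossing in coordinates $1,3$.
\end{proof}

Write points as $(z,t)$ with $z\in\N^2$. The \emph{width}
$N(z)=\lambda z_1+\mu z_2$ is constant along paths. In this section,
$q=q(z)$ denotes the least power of $p$ greater than $N(z)$. We identify
an array $F$ with the family of series $F_z=\sum_tF(z,t)X^t$. A family is
\emph{short} if it is automatic and $\deg F_z\le mq(z)$ for a constant $m$.

The product $(F_zF'_z)_z$ of two automatic families is automatic, and its
automaton is computable. Indeed, take an automaton for the summand
$F(z,t')F'(z,t-t')$. While reading $(z,t)$, record for each of its states
the number, modulo $p$, of digit strings $t'$ that lead there.

If $K\in\F_p[[X]]$ is automatic, so is the family $K^{q}=K(X^{q})$.
Conversely, every automatic family has a computable finite decomposition
\begin{equation}\label{eq:decomposition}
 F_z=\sum_jF^{(j)}_zK_j^{\,q(z)},\qquad
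 F^{(j)}\text{ short},\quad K_j\in\F_p[[X]]\text{ automatic}.
\end{equation}
To see this for a scalar family, enumerate its kernel. Let $K_j$ be the
series of the $j$th kernel array at $z=0$. Let $F^{(j)}_z$ be the sum of
the $X^t$, $t<q$, for which $x\mapsto F(qx+(z,t))$ is that array. Vector
families are treated one component at a time.

\begin{lemma}[Truncation]\label{lem:truncation}
Let $f$ solve \eqref{eq:linear} with an automatic source. For every
$m\in\N$, the array $\one_{\{t\le mq(z)\}}f$ is automatic, and its
automaton is computable.
\end{lemma}
\begin{proof}
We treat the two walls in turn, as in Schwarz's alternating method.
Write $S=S_{\N^3}$. Given an automatic source $\varphi$ and $i\in\{1,2\}$,
let $\psi=\one_{\N^3}S_{H_i}\varphi$. For $x\in\N^3$, put
\[
 \varphi'(x)=\varphi(x)+\sum_{v}A_v\psi(x-v)-\psi(x)
 =-\sum_{v:\ x-v\notin\N^3}A_v(S_{H_i}\varphi)(x-v).
\]
By Lemma~\ref{lem:wall}, $\psi$ and $\varphi'$ are automatic, and
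$S\varphi=\psi+S\varphi'$. The array $S_{H_i}\varphi$ vanishes where
$x_i<0$ or $x_3<0$. Thus each point $x$ in the support of $\varphi'$ has
$x_{3-i}<d_{3-i}$, and is the end of a path from the support of $\varphi$.

Start with $g$ and apply this step $k+1$ times, alternating $i$. Then $f$
differs by an automatic array from some $Sg'$. Each point $(z,t)$ in the
support of $Sg'$ is the end of a path from $\N^3$ that travels $k$ times
between the subsets $\{x_1<d_1\}$ and $\{x_2<d_2\}$ of $\N^3$. There are
$\epsilon>0$ and $N_0\ge1$, depending only on $P$, such that each passage
takes at least $\epsilon N(z)$ steps when $N(z)\ge N_0$. In that case
$h(z,t)\ge k\epsilon N(z)$. Since $z_1,z_2\le N(z)$ and $q\le pN(z)$, a
large enough $k$ forces $t>mq$.

Only finitely many points have $N(z)<N_0$ and $t\le mq$. Hence the
truncation is automatic. The recurrence restricted to $\{t\le mq\}$
determines it, so it can be found by enumerating automata.
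\end{proof}

\begin{lemma}\label{lem:cramer}
If the source is short, every component of the solution has the form
$E_z/D_z$, where $D$ and $E$ are computable short families and $D_z(0)=1$.
\end{lemma}
\begin{proof}
There are $k(z)=1+\lfloor z_1/\mu\rfloor+\lfloor z_2/\lambda\rfloor$
points of $\N^2$ with the same width as $z$. Their series satisfy a linear
system over $\F_p[X]$. Its matrix consists of the first $k(z)$ block rows
and columns of a fixed banded block Toeplitz matrix. Let $\Delta_k$ be the
determinant with $k$ block rows, and put $D_z=\Delta_{k(z)}$. At $X=0$ the
matrix is unitriangular when the points are ordered by $h(z,0)$, so
$D_z(0)=1$.

Expand $\Delta_k$ one row at a time. It suffices to remember the row
number modulo $s$ and which columns within the band have been used. This
information also determines the signs. The transfer-matrix method
therefore computes $\sum_k\Delta_kY^k$ as a rational function. By the
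Christol--Salon theorem, $D$ is automatic. Its degree is $O(k(z))$, so it
is short.

If $U$ is a component of the solution, Cramer's rule shows that $E=DU$
has degree at most $mq$ for a computable $m$. Thus $E$ is obtained by
truncating $U$, multiplying by $D$, and truncating again.
Lemma~\ref{lem:truncation} applies.
\end{proof}

\subsection{The poles of an automatic quotient}

Let $\K$ be an algebraic closure of $\F_p(X)$ that contains the algebraic
power series. Arithmetic in $\K$ and in its finitely generated subfields
is effective. Write $\Fr$ for the entrywise $p$th power, and $B^{(Q)}$ for
the entrywise $Q$th power of a matrix.

List the kernel arrays of finitely many automatic families in a column
$\mathbf V_z$, whose entries lie in $\K$. For each digit pair $r$,
splitting $t$ according to its last digit gives
\[
 \mathbf V_{pz+r}=\phi_r(\mathbf V_z),\qquad \phi_r=M_r\Fr,
\]
where $M_r$ is a matrix over $\F_p[X]$. If $w=r_0\cdots r_{e-1}$ spells
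$z$ from the least significant digit, then
$\mathbf V_z=\phi_w(\mathbf V_0)$, with
$\phi_w=\phi_{r_0}\cdots\phi_{r_{e-1}}$.

Call a nonempty word $u$ \emph{stable} if the image and the null space of
the semilinear map $\phi_u$ meet trivially. For any nonempty $u$,
Fitting's lemma splits $\phi_u$ into a nilpotent part and a bijective
part. The nilpotent part is zero if $u$ is stable. By Lang's theorem
\cite{Lang}, a bijective semilinear map of this kind over an algebraically
closed field has a basis of fixed vectors. Hence there are matrices
$\Phi_u,\Psi_u$ over $\K$ with
\begin{equation}\label{eq:lang}
 \phi_u^{\ell}=\Phi_u\Fr^{\ell|u|}\Psi_u
\end{equation}
for all large $\ell$, and for all $\ell\ge1$ if $u$ is stable.

The next statement is a semilinear form of Jacob's lemma on products of
matrices \cite{Jacob}.

\begin{lemma}\label{lem:stable}
One can compute a length $\ell_*$ such that every word of that length has
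a stable factor.
\end{lemma}
\begin{proof}
By K\"onig's lemma, it suffices to find a stable factor in every infinite
word. A search then finds $\ell_*$. Let $\rho$ be the least rank of
$\phi_w$ attained by factors $w$ that begin arbitrarily late. After
deleting a prefix, we can cut the word into blocks $w_1,w_2,\ldots$ so
that every product of consecutive blocks has rank $\rho$.

Let $I_j$ and $Z_j$ be the image and null space of $\phi_{w_j}$. Then
$I_{j+1}\cap Z_j=0$, and $\phi_{w_i\cdots w_j}$ has image $I_i$ and null
space $Z_j$. Choose $j$ such that the line $\bigwedge^\rho I_{j+1}$ lies
in the span of the lines $\bigwedge^\rho I_i$, $i\le j$. Its exterior
product with the top exterior power of $Z_j$ is nonzero. The same must
hold for some $i\le j$. Then $I_i\cap Z_j=0$, so $w_i\cdots w_j$ is stable.
\end{proof}

\begin{proposition}\label{prop:poles}
Let $D,E$ be short scalar families with $D_z(0)=1$. One can compute
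$R\in\F_p[X]$ with $R(0)\ne0$ such that, if $U=E/D$ is automatic, then
$U_z\in\F_p[X,1/R]$ for all $z$.
\end{proposition}
\begin{proof}
\textit{Choice of $R$.}
Form $\mathbf V$ from the kernels of $D$ and $E$. By
Lemma~\ref{lem:stable}, each $z$ is spelled by a word
$w_0u_1w_1\cdots u_kw_k$ in which the $u_j$ are stable and all pieces have
length at most $\ell_*$. For $\ell\in\N^k$, let $z(\ell)$ be obtained by
replacing each $u_j$ by $u_j^{1+\ell_j}$. Define matrices $B_j$ by
\[
 \Psi_{u_j}\phi_{w_j}\Phi_{u_{j+1}}=B_j\Fr^{|w_j|}\qquad(0\le j\le k),
\]
where $\Psi_{u_0}$ means the identity and $\Phi_{u_{k+1}}$ means the
column $\mathbf V_0$. Substitute \eqref{eq:lang} and move all powers of
$\Fr$ to the right. This gives
\begin{equation}\label{eq:product}
 \mathbf V_{z(\ell)}=\widetilde B_0^{(Q_0)}\widetilde B_1^{(Q_1)}\cdots
 \widetilde B_k^{(Q_k)},\qquad
 Q_j=p^{\ell_1|u_1|+\cdots+\ell_j|u_j|},
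\end{equation}
where $\widetilde B_j$ is the image of $B_j$ under a power of $\Fr$ that
does not depend on $\ell$.

As $z$ varies, the $B_j$ range over a computable finite set. Let $L$ be
the finite extension of $\F_p(X)$ generated by all their entries, and let
$\F$ be its field of constants. The $\F$-span $\mathcal E$ of these
entries is finite. Choose $R\ne0$ so that all nonzero elements of
$\mathcal E$ and their inverses are integral over $\F_p[X,1/R]$.

\textit{Separating the factors.}
Suppose that $U$ is automatic, and fix $z$ and its factorization.
Apply \eqref{eq:lang} to the same words $u_j$, now for the column formed
from the kernel of $U$. We obtain a product of the form
\eqref{eq:product} for $U_{z(\ell)}$, valid when all $\ell_j$ are large.
Take a finite extension $L'$ of $L$ that contains the entries of its
factors, and let $\F'$ be its field of constants. After extending the
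constants, assume that $L'$ has a place of degree one.

Let $\mathcal T$ be the tensor product over $\F'$ of $k+1$ copies of $L'$.
When all $\ell_j$ are multiples of $[\F':\F_p]$, there is a ring
homomorphism
\[
 \ev_\ell:\mathcal T\to L',\qquad
 y_0\otimes\cdots\otimes y_k\longmapsto\prod_jy_j^{Q_j}.
\]
In each of the two matrix products, place the $j$th matrix in the $j$th
tensor factor. This gives $\mathbf D,\mathbf E,\mathbf U\in\mathcal T$
with $\ev_\ell\mathbf D=D_{z(\ell)}$ and $\ev_\ell\mathbf E=E_{z(\ell)}$
for all such $\ell$, including $\ell=0$, and with
$\ev_\ell\mathbf U=U_{z(\ell)}$ when all $\ell_j$ are large.

A nonzero element of $\mathcal T$ has nonzero image when all $\ell_j$ are
large. Indeed, every finite-dimensional $\F'$-subspace of $L'$ has a basis
with distinct valuations at the place of degree one. Expand the element in
products of such basis vectors. Once all ratios $Q_j/Q_{j-1}$ are large,
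the images of these products have distinct valuations. It follows that
$\mathbf E=\mathbf D\mathbf U$.

\textit{Integrality.}
Let $\mathcal O$ be the integral closure of $\F_p[X,1/R]$ in $L'$.
Fix $j$ and a maximal ideal $\mathfrak p$ of $\mathcal O$. Expand elements
of $\mathcal T$ in an $\F'$-basis of the product of the factors other than
the $j$th. Let $\omega$ be the least $\mathfrak p$-adic valuation of the
coefficients. It does not depend on the basis. The extension $L'/\F'$ is
regular, so $(\mathcal O/\mathfrak p)\otimes_{\F'}L'^{\otimes k}$ is a
domain. As in Gauss's lemma, $\omega$ is therefore additive on products.

The fields $L$ and $\F'$ are linearly disjoint over $\F$. We may thus use
products of bases of $L'$ that extend $\F$-bases of $L$. With this choice,
every coefficient of $\mathbf D$ or $\mathbf E$ is a Frobenius power of an
element of $\mathcal E$. It is zero or a unit of $\mathcal O$. Since
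$\mathbf D\ne0$, we obtain $\omega(\mathbf D)=0$ and
$\omega(\mathbf E)\ge0$. Hence $\omega(\mathbf U)\ge0$.

This holds for all $j$ and $\mathfrak p$, so
$\mathbf U\in\mathcal O^{\otimes(k+1)}$. Applying $\ev_0$ to
$\mathbf E=\mathbf D\mathbf U$ gives
\[
 E_z/D_z=\ev_0\mathbf U\in\mathcal O\cap\F_p(X)=\F_p[X,1/R].
\]
Finally, $D_z(0)=1$ allows us to remove any factor $X$ from $R$.
\end{proof}

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
If the projection $\bar a$ in Lemma~\ref{lem:reduction} is not automatic,
neither is $a$. By that lemma and induction on $|G|$, it suffices to
decide automaticity for \eqref{eq:linear}.

\textit{Short sources.}
Write a component of the solution as $U=E/D$ by Lemma~\ref{lem:cramer},
with both degrees at most $mq$. Compute $R$ by
Proposition~\ref{prop:poles}. If $U$ is automatic, then $R^{mq}U_z$ is a
polynomial of degree at most $m(1+\deg R)q$. Let $V$ be the truncation of
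$R^{mq}U$ at that degree. Whether or not $U$ is automatic,
Lemma~\ref{lem:truncation} gives an automaton for $V$, and hence for
$U'=V\cdot(R^{-m})^q$. Thus $U$ is automatic if and only if $DU'=E$.
This equality of automatic families is decidable.

\textit{General sources.}
Write $g=\sum_jg^{(j)}K_j^{\,q}$ as in \eqref{eq:decomposition}. Replace
the $K_j$ by a basis of the $\F_p[X]$-module that they generate. This is
effective, and the $g^{(j)}$ remain short. Since $q$ depends only on the
width,
\[
 f=\sum_jf^{(j)}K_j^{\,q},
\]
where $f^{(j)}$ is the solution with source $g^{(j)}$. Its entries are
rational functions by Lemma~\ref{lem:cramer}. If all $f^{(j)}$ are
automatic, so is $f$.

Conversely, suppose that $f$ is automatic, and write
$f=\sum_lF^{(l)}(K'_l)^q$ by \eqref{eq:decomposition}. Use some of the
$K'_l$ to extend the $K_j$ to a basis of the $\F_p(X)$-span of all these
series. Let $c_{lj}$ be the coefficient of $K_j$ in $K'_l$. The $q$th
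powers of the basis are still independent over $\F_p(X)$, as one sees by
sorting the exponents in a polynomial relation modulo $q$. Comparing
coefficients gives $f^{(j)}=\sum_lF^{(l)}c_{lj}^{\,q}$. Choose $e$ so that
all $X^ec_{lj}$ are power series. Then $X^{eq}f^{(j)}$ is automatic, and
so is $f^{(j)}$, because the shift by $eq(z)$ is definable.

Hence $f$ is automatic if and only if every $f^{(j)}$ is, and the first
part of the proof decides this.
\end{proof}

\section{Further questions}\label{sec:questions}

Theorem~\ref{thm:main} quantifies over all finite $p$-groups, and the
group in Proposition~\ref{prop:simulation} depends on $P$. We do not know
whether one group can detect every crossing. The classification for
scalar rules over $\F_p$ is also left open here.

For $n\ge4$, a set whose crossings are all parallel may have a further
coordinate that takes negative values and no positive ones. Such a
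coordinate truncates the series on each strip, and the argument of
Section~\ref{sec:three} no longer applies. It remains to determine whether
Theorem~\ref{thm:three} holds in every dimension.

Dumitru and Prunescu \cite[Section~13]{DP} also ask for quantitative
bounds on the construction of automata. Theorem~\ref{thm:undecidable}
excludes every computable bound when there is a transverse crossing. For
sets without a crossing, the automaton is computable, but we have not
estimated its size.

\end{document}
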